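\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exemple}[subsection]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Ow}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\T}{\langle T\rangle}
\newcommand{\pur}{\mathrm{pur}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rel}{Rel}
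\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}

\title{Raynaud-Gruson's flattening theorem over arbitrary formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Raynaud-Gruson's flattening theorem to all quasi-compact and quasi-separated formal schemes with an ideal of definition of finite type, without any noetherian hypothesis. A finitely presented module can be flattened by a blow-up centered outside a given quasi-compact open subset if and only if it is flat over that subset and its relations lift from the analytic fibers. The original theorem is the case where the ideal of definition is zero. For schemes we also prove a valuative criterion for flattening which requires no finiteness over the open subset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flattening by blow-ups has two classical forms, one for schemes and one for formal schemes, and they are known in very different generality. The first one holds over any quasi-compact and quasi-separated base:

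\begin{teo}[(\cite{RG}, I.5.2.2), (\cite{Gui}, 1.1)]\label{RG}
Let $U$ be a quasi-compact open subset of a quasi-compact and quasi-separated scheme $X$, and let $Y\to X$ be finitely presented. Let $\F$ be a quasi-coherent module of finite type on $Y$ which is finitely presented and $X$-flat above $U$. Then the strict transform of $\F$ along some blow-up of $X$, with finitely presented center disjoint from $U$, is finitely presented and flat over that blow-up.
\end{teo}

The second one provides flat formal models in rigid geometry. It was proved by Bosch and L\"utkebohmert \cite{BL} for bases which are noetherian or finitely presented over a complete valuation ring of rank one, and by Abbes for idyllic formal schemes (\cite{Abbes}, 5.8.1). In all these cases the generic fiber of the base is noetherian. This leaves out, for instance, formal models of general perfectoid spaces, although Raynaud's theory of formal models now extends to such spaces \cite{Dine}. Guignard's generalization of Theorem \ref{RG} allows any locally $\Phi$-ringed base (\cite{Gui}, 5.9), but it concerns algebras which are finitely presented in the algebraic sense, and so excludes restricted power series. We prove a single theorem which extends both forms and needs no noetherian hypothesis.

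\subsection{}\label{conv} Our formal schemes $X$ are adic, with an ideal of definition $\J$ of finite type, and $X_n$ is the scheme defined by $\J^n$. The letter $T$ denotes a finite set of variables. We allow $\J=0$, in which case $X$ is a scheme and the ring $A\T$ of restricted power series is $A[T]$.

Let $Y\to X$ be an adic morphism of finite type. A \textbf{module} on $Y$ is a system $\F=(\F_n)_{n\geq1}$ of quasi-coherent modules on the schemes $Y_n=Y\times_XX_n$, with $\F_{n+1}|_{Y_n}=\F_n$. It is \textbf{flat} over $X$ if each $\F_n$ is flat over $X_n$. A \textbf{presentation} of $\F$ consists of an affine open subset $\Spf A$ of $X$, an affine open subset $W$ of $Y$ above it, a closed $A$-immersion $W\to\Spf A\T$, and a matrix
$$
\varphi:A\T^p\to A\T^q
$$
whose cokernel $M$ induces $\F|_W$. We call $\F$ \textbf{finitely presented over $X$} if such subsets $W$ cover $Y$. The formal blow-up $f:X'\to X$ of an open ideal $\I$ of finite type \textbf{flattens} $\F$ if $f^*\F$ has a quotient $\F'$, flat and finitely presented over $X'$, such that a single power of $\I$ kills the kernels of all the maps $(f^*\F)_n\to\F'_n$. Such a quotient is necessarily the strict transform of $\F$, cf. \ref{strict}.

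Suppose that $X$ is quasi-compact and quasi-separated, and let $U$ be a quasi-compact open subset. Let $\widetilde X$ be the limit of the blow-ups as above with center disjoint from $U$. A \textbf{boundary point} is a point $x$ of $\widetilde X$ which does not lie over $U$. It has a completed residue field $\Omega_x$, which is a nonarchimedean field. We set $B_x=\colim A'\T$, where $\Spf A'$ runs over the affine neighbourhoods of $x$ in the blow-ups, and we write $\pi$ for a local equation at $x$ of the complement of $U$. Details are given in Section \ref{secval}. When $U$ is empty, the boundary points are the points of the generic fiber of $X$.

\begin{teo}\label{main}
Let $X$ be a quasi-compact and quasi-separated formal scheme, let $U$ be a quasi-compact open subset, and let $Y\to X$ be of finite type. Let $\F$ be a module on $Y$ which is finitely presented over $X$ and flat over $U$. Fix finitely many presentations $(A,W,\varphi,M)$ of $\F$ covering $Y$. The following are equivalent:
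\begin{itemize}
\item[$(a)$] The module $\F$ is flattened by a blow-up whose center is disjoint from $U$.
\item[$(b)$] For each of the presentations and each boundary point $x$ above $\Spf A$, the kernel of $\varphi$ over $\Omega_x\T$ is generated by the image of its kernel over $B_x$.
\item[$(c)$] For each of the presentations and each boundary point $x$ above $\Spf A$, the $\pi$-power torsion of $M\otimes_{A\T}B_x$ is killed by a power of $\pi$.
\end{itemize}
\end{teo}

Condition $(b)$ is the flatness criterion of deformation theory, by lifting of relations \cite{Artin}, applied to the analytic fibers. Flatness in the sense of commutative algebra cannot play this role, since it already fails for the relative unit disc, cf. \ref{exdisc}. The theorem applies in particular as follows.

\begin{cor}\label{cases}
With the hypotheses of \ref{main}, the module $\F$ is flattened by a blow-up with center disjoint from $U$ in each of the following cases:
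\begin{itemize}
\item[$(i)$] $X$ is a scheme.
\item[$(ii)$] $X$ is universally rigid-noetherian and $\F$ has flat generic fiber (cf. \ref{rignoeth}).
\item[$(iii)$] $\F=\Ow_Y$, and $Y$ is locally defined in some $\Spf A\langle T_1,\dots,T_d\rangle$ by $c$ equations, whose zero locus in the unit polydisc over each $\Omega_x$ is empty or of dimension $d-c$.
\item[$(iv)$] $U$ is empty, and a single power of $\J$ kills the functors $\mathcal{T}or_1^{\Ow_{X_n}}(\F_n,-)$ on quasi-coherent modules, for all $n$.
\end{itemize}
\end{cor}

Case $(i)$ gives back Theorem \ref{RG}, cf. \ref{proofi}. Case $(ii)$ covers the bases of \cite{BL} and \cite{Abbes}, and the rings of definition of all strongly noetherian Tate rings. It also keeps the center away from any quasi-compact open subset over which $\F$ is already flat. In cases $(iii)$ and $(iv)$ the base is arbitrary. For example, a relative complete intersection over any complete Tate ring, such as a standard smooth algebra over a perfectoid ring, acquires a flat and finitely presented formal model after an admissible blow-up of the base.

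The same method removes from Theorem \ref{RG} every finiteness assumption above $U$.

\begin{teo}\label{mainsch}
Let $X$ be a quasi-compact and quasi-separated scheme, and let $Z$ be a finitely presented closed subscheme with complement $U$. Let $Y$ be any $X$-scheme, and let $\F$ be a quasi-coherent module on $Y$ which is flat over $U$ and finitely presented along $Z$ (cf. \ref{alongZ}). The following are equivalent:
\begin{itemize}
\item[$(a)$] There is a blow-up $f:X'\to X$, with finitely presented center disjoint from $U$, such that the strict transform $\F'$ is flat over $X'$ and the kernel of $f^*\F\to\F'$ is of finite type.
\item[$(b)$] For each complete valuation ring $V$ of rank one and each morphism $\Spec V\to X$ sending the generic point to $U$, the $V$-torsion of $\F_V$ is killed by a nonzero element of $V$.
\end{itemize}
\end{teo}

The finiteness hypothesis holds for coherent modules on any morphism of noetherian schemes which is of finite type above $Z$, and the condition on the kernel is then automatic. Even for regular noetherian schemes, $(b)$ is not automatic (cf. \ref{excurve}) and the finiteness along $Z$ cannot be dropped (cf. \ref{exboundary}).

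Our plan is that of Guignard's proof \cite{Gui}: we flatten on $\widetilde X$, then descend to a blow-up. A valuative proof of this kind was also sketched by Fujiwara and Kato (\cite{FK06}, 5.6). In \cite{Gui} the descent rests on finite presentation above $U$ and on limit arguments for finitely presented algebras. These arguments apply to $A\T$ only modulo powers of $\pi$. We replace them by a study of the $\pi$-torsion: once a module is flat modulo $\pi$, its $\pi$-torsion is finitely generated and no new generators appear after base change (cf. \ref{nonew}). If it vanishes in the limit, it therefore vanishes on some blow-up.

Section \ref{secalg} contains this observation and the rest of the commutative algebra. In Section \ref{secval} we describe $\widetilde X$ and strict transforms. Section \ref{secloc} proves the flattening property near one boundary point, and Section \ref{secproof} deduces Theorems \ref{main} and \ref{mainsch}. Corollary \ref{cases} is proved in Section \ref{seccases}, which ends with the counterexamples.

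Other refinements of Theorem \ref{RG} go in different directions. Rydh \cite{Rydh} and McQuillan \cite{McQ} construct functorial flattenings for proper morphisms over noetherian bases, which may be formal in \cite{McQ}, and Ducros \cite{Ducros} treats Berkovich spaces over a field. We do not consider functoriality, nor the variant ``flat in dimension $\geq n$'' of \cite{RG} and \cite{BL}.

\section{Modules of finite presentation along an ideal}\label{secalg}

\subsection{}\label{notation} Let $\pi$ be an element of a ring $B$ and let $M$ be a $B$-module. We write $M[\pi^n]$ for the kernel of $\pi^n$ on $M$, and $M_{\tors}$ for the union of these kernels. As in \cite{Gui}, we set $M^{\pur}=M/M_{\tors}$. We say that $M$ has \textbf{bounded torsion} if a power of $\pi$ kills $M_{\tors}$.

All matrices are finite. If $\varphi$ is a matrix over $B$ with cokernel $M$ and if $D$ is a $B$-algebra, we write $\Rel_D(\varphi)$ for the kernel of $\varphi\otimes_BD$. Extending $\varphi$ to a free resolution gives an exact sequence
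\begin{equation}\label{reltor}
\Rel_B(\varphi)\otimes_BD\to\Rel_D(\varphi)\to\Tor_1^B(M,D)\to0.
\end{equation}

\begin{lem}\label{poly}
Let $\Lambda$ be a ring and let $\varphi$ be a matrix over $\Lambda[T]$, with cokernel $G$.
\begin{itemize}
\item[$(i)$] If $G$ becomes flat over the colimit of a filtered system of $\Lambda$-algebras $\Lambda_i$, then $G\otimes_\Lambda\Lambda_i$ is flat over $\Lambda_i$ for large $i$.
\item[$(ii)$] If $G$ is flat over $\Lambda$, then $\Rel_{\Lambda[T]}(\varphi)$ is finitely generated and commutes with any base change on $\Lambda$.
\item[$(iii)$] Let $\p$ be a prime of $\Lambda$. Let $\psi$ be a matrix over $\Lambda[T]$ such that $\varphi\psi=0$, whose columns generate $\Rel_{\kappa(\p)[T]}(\varphi)$. Then $G$ is $\Lambda$-flat at every prime above $\p$.
\end{itemize}
\end{lem}

Part $(i)$ is (\cite{EGA}, 11.2.6). In $(ii)$ the image of $\varphi$ is flat as well, which gives the compatibility with base change. By $(i)$, the matrix $\varphi$ comes from a noetherian subring over which its cokernel is flat, and finite generation follows. In $(iii)$ we may replace $\Lambda$ by the subring generated by the coefficients of $\varphi$ and $\psi$, since the hypothesis descends along field extensions. Then $\Lambda$ is noetherian and $\Tor_1^\Lambda(G,\kappa(\p))=0$ by \eqref{reltor}, so the local criterion for flatness applies.

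\begin{defi}\label{along}
Let $K$ be an ideal of a ring $B$. A $B$-module $M$ is \textbf{finitely presented along $K$} if $M\otimes^L_BB/K$ is $(-1)$-pseudo-coherent over $B/K$ (\cite{Stacks}, 064Q). Equivalently, there are a complex $E=[E_1\to E_0]$ of finite free $B/K$-modules and a morphism
$$
E\to M\otimes_B^LB/K
$$
in the derived category of $B/K$ which is bijective on $H_0$ and surjective on $H_1$.
\end{defi}

In particular $M/KM$ is then finitely presented over $B/K$.

\begin{prop}\label{sorites}
Finitely presented modules are finitely presented along $K$. If $M$ is finitely presented along $K$, then so is its quotient by any finitely generated submodule, and $M\otimes_BB'$ is finitely presented along $KB'$ for any $B$-algebra $B'$.
\end{prop}

Indeed, a morphism between complexes in nonnegative homological degrees is bijective on $H_0$ and surjective on $H_1$ exactly when its cone has no homology in degrees $\leq1$. Such morphisms are stable under composition and derived base change, and they include the morphism $P\to H_0(P)$ for any such complex $P$. Hence $H_0(P)$ is finitely presented along $K$ as soon as $P\otimes^L_BB/K$ is $(-1)$-pseudo-coherent. We apply this to a finite presentation, to the cone of a map $B^s\to M$ (using \cite{Stacks}, 064R), and to the complex $M\otimes_B^LB'$ over $B'$.

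\subsection{}\label{setting} For the rest of this section, $\pi$ is a nonzero divisor in a ring $A$, and $J\subseteq\pi A$ is a finitely generated ideal, possibly zero. Since $J^{n+1}\subseteq\pi J^n$, we have
\begin{equation}\label{divide}
\pi a\in J^{n+1}\ \Longrightarrow\ a\in J^n\qquad(a\in A).
\end{equation}
Thus $\pi$ remains a nonzero divisor in the $J$-adic completion of $A$. This completion has the same quotients as $A$ modulo $J^n$, hence modulo $\pi^n$.

We now assume that $A$ is $J$-adically complete, and we set $B=A\T$. By the same remarks applied to $A[T]$, the element $\pi$ is a nonzero divisor in $B$ and $B/\pi^n=(A/\pi^n)[T]$.

\begin{prop}\label{nonew}
Let $G$ be a $B$-module which is finitely presented along $\pi$, such that $G/\pi G$ is flat over $A/\pi$. Then $G[\pi]$ is finitely generated. Moreover, let $A'$ be a $J$-adically complete $A$-algebra in which $\pi$ is a nonzero divisor, and let $G'=G\otimes_BA'\T$. Then $G'[\pi]$ is generated by the image of $G[\pi]$.
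\end{prop}

The homology modules of $G\otimes_B^LB/\pi$ are $H_0=G/\pi G$ and $H_1=G[\pi]$. Choose $E$ as in \ref{along}. Since $H_0(E)$ is flat over $A/\pi$, the module $H_1(E)$ is finitely generated and commutes with base change, by \ref{poly}$(ii)$. Its quotient $G[\pi]$ is therefore finitely generated. Let $B'=A'\T$. By the proof of \ref{sorites}, the composition
$$
E\otimes_{B/\pi}B'/\pi\to G\otimes_B^LB'/\pi\to G'\otimes_{B'}^LB'/\pi
$$
is surjective on $H_1$. So $H_1(E)\otimes_BB'\to G'[\pi]$ is surjective, and this map factors through $G[\pi]\otimes_BB'$.

\begin{prop}\label{liftrel}
Let $\chi$ be a matrix over $B$ whose cokernel $G$ has no $\pi$-torsion, and suppose that $G/\pi G$ is flat over $A/\pi$. Then there is a matrix $\psi$ over $B$ such that $\chi\psi=0$, whose columns generate $\Rel_{\Lambda[T]}(\chi)$ for every $A/\pi$-algebra $\Lambda$.
\end{prop}

Indeed $\Tor_1^B(G,B/\pi)=G[\pi]=0$, so every element of $\Rel_{B/\pi}(\chi)$ lifts to $\Rel_B(\chi)$ by \eqref{reltor}. By \ref{poly}$(ii)$ it suffices to lift a finite set of generators.

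\begin{lem}\label{glueflat}
Let $\pi$ be a nonzero divisor in a ring $\Lambda$ and let $G$ be a $\Lambda$-module with no $\pi$-torsion. If $G/\pi G$ is flat over $\Lambda/\pi$ and $G[1/\pi]$ is flat over $\Lambda[1/\pi]$, then $G$ is flat.
\end{lem}

This is well known; compare (\cite{Gui}, 5.2). If $\pi Q=0$, then $\Tor^\Lambda_k(G,Q)=\Tor_k^{\Lambda/\pi}(G/\pi G,Q)=0$ for $k\geq1$. By extensions and filtered colimits, the same vanishing holds whenever $Q=Q_{\tors}$. For any $Q$, this applies to the kernel and cokernel of $Q\to Q[1/\pi]$. Hence $\Tor_1^\Lambda(G,Q)$ injects into $\Tor_1^\Lambda(G,Q[1/\pi])=0$.

\section{Valuative spaces of formal schemes}\label{secval}

Let $X$ be a quasi-compact and quasi-separated formal scheme and let $U$ be a quasi-compact open subset. This section adapts (\cite{Gui}, \S4), where $\J=0$, and (\cite{FK}, II.3), where $U$ is empty.

\subsection{}\label{blowups} We fix an ideal $\K\supseteq\J$ of finite type with zero locus $X\setminus U$ (\cite{Stacks}, 01PH). An ideal of finite type is \textbf{admissible} if it contains a power of $\K$. Equivalently, it is open and its zero locus is disjoint from $U$. An admissible ideal on a quasi-compact open subset extends to an admissible ideal on $X$, by (\cite{Stacks}, 01PF) applied to the scheme defined by a power of $\K$.

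For $\I$ admissible, let $X_\I$ be the formal blow-up of the product $\I\K$ (\cite{FK}, II.1.1). Above an affine open subset $\Spf A$, on which our ideals correspond to $I,J,K$, it is the $J$-adic completion of the blow-up of $IK$ in $\Spec A$. As $X_{\I\I'}$ dominates $X_\I$ and $X_{\I'}$, these formal schemes form a cofiltered system. It is cofinal among the blow-ups of admissible ideals, and $\widetilde X$ is the limit of its underlying spaces.

A \textbf{chart} is an affine open subset $\Spf A'$ of some $X_\I$ on which $\K$ generates a principal ideal $\pi A'$. We have $JA'\subseteq\pi A'$, and $\pi$ is a nonzero divisor, since this is true locally by \ref{setting}. The charts \textbf{at} a point $x$ of $\widetilde X$ are those containing its image. Their rings form a filtered system. We always restrict to the charts which map to a given one, so that $\pi$ is fixed.

\begin{lem}\label{compact}
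Let $\Spf A$ be an affine open subset of $X$, and choose a chart at each boundary point above $\Spf A$. For all sufficiently divisible $\I$, the inverse image of $\Spf A$ in $X_\I$ is covered by the inverse images of $U$ and of finitely many of these charts.
\end{lem}

The inverse image of $\Spf A$ in $\widetilde X$ is a cofiltered limit of spectral spaces along spectral maps. It is therefore quasi-compact, and a finite open cover of it which comes from a finite stage is already a cover at some finite stage (\cite{Stacks}, 0A2W, 0A2Z).

\begin{prop}\label{stalk}
Let $x$ be a boundary point, let $O_x$ be the colimit of the rings of the charts at $x$, and let $V_x$ be the $\pi$-adic completion of $O_x$.
\begin{itemize}
\item[$(i)$] The ring $O_x$ is local, $\pi$ is a nonzero divisor in its maximal ideal, and every finitely generated ideal containing a power of $\pi$ is principal.
\item[$(ii)$] The ring $V_x$ is a valuation ring in which $\pi\neq0$. Any element of $V_x$, or of $O_x$, which is nonzero in $V_x$ divides a power of $\pi$ in that ring.
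\end{itemize}
\end{prop}

The first two assertions of $(i)$ hold because $O_x$ is the colimit of the local rings of the $X_\I$ at $x$. Let $\mathfrak a=(\pi^m,a_1,\dots,a_r)$, with the $a_k$ defined on a chart of $X_\I$ above some $\Spf A$. Let $g\in IK$ generate this ideal at $x$. Changing the $a_k$ by multiples of $\pi^m$ and by units, we may assume that $a_k=b_k/g^e$ with $b_k\in A$. The ideal $(b_1,\dots,b_r)+(IK)^eK^m$ extends to an admissible ideal on $X$, so the ideal $g^e\mathfrak a$ which it generates in $O_x$ is principal. Since $g$ divides a power of $\pi$, it is a nonzero divisor. Hence $\mathfrak a$ is principal.

In a local ring, a principal ideal $(a,b)$ is generated by $a$ or by $b$. So an element of $O_x\setminus\pi^nO_x$ divides $\pi^n$, and the divisors of powers of $\pi$ are totally ordered by divisibility. An element of $V_x\setminus\pi^nV_x$ is congruent modulo $\pi^{n+1}$ to an element of $O_x\setminus\pi^nO_x$, hence is a unit multiple of it. Since $\pi$ is a nonzero divisor in $V_x$, this proves $(ii)$.

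\subsection{}\label{field} In the language of \cite{Gui}, part $(i)$ says that $O_x$ is $\Phi$-local. We set $\Omega_x=V_x[1/\pi]$. This field is complete for a valuation of rank one. Its ring of integers $\Omega_x^\circ$ is the localization of $V_x$ at the radical of $\pi$, so that $\pi\Omega_x^\circ\subseteq V_x$. If $x$ lies above $\Spf A$, the subfield generated by the image of $A$ is dense in $\Omega_x$.

The ring $B_x$ of \ref{conv} has no $\pi$-torsion, and $B_x/\pi^n=(V_x/\pi^n)[T]$. Its $\pi$-adic completion is thus the ring $V_x\T$ of $\pi$-adically restricted power series, and $V_x\T[1/\pi]$ is the Tate algebra $\Omega_x\T$.

\begin{prop}\label{strict}
Let $A,J,\pi,B$ be as in \ref{setting}. Let $(M_n)\to(G_n)$ be a surjection of modules on $\Spf B$, with $(G_n)$ flat over $\Spf A$, whose kernels are killed by $\pi^N$.
\begin{itemize}
\item[$(i)$] The kernel of $M_n\to G_n$ is the image of $M_{n+N}[\pi^N]$.
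\item[$(ii)$] Suppose that $M_n=M/J^nM$ for a finitely presented $B$-module $M$, and that $G_1$ is finitely presented over $B/JB$. Then $M_{\tors}$ is finitely generated and $G_n=M^{\pur}/J^nM^{\pur}$.
\end{itemize}
\end{prop}

By flatness and \eqref{divide}, we have $G_{n+k}[\pi^k]\subseteq J^nG_{n+k}$ for all $k$. So $M_{n+N}[\pi^N]$ maps to zero in $G_n$. Conversely the kernel at level $n$ is the image of the kernel at level $n+N$, which is killed by $\pi^N$. This proves $(i)$. The case $k=1$ also shows that $G=\lim G_n$ has no $\pi$-torsion.

Let $\varphi:B^p\to B^q$ present $M$, and let $Q_n$ be the kernel of $(B/J^nB)^q\to G_n$. By flatness $Q_{n+1}/J^nQ_{n+1}=Q_n$. Hence $Q=\lim Q_n$ is complete with $Q/J^nQ=Q_n$ (\cite{Stacks}, 09B8), and $G=B^q/Q$. As $Q_1$ is finitely generated, so are $Q$ and the kernel $S=Q/\im\varphi$ of $M\to G$. Now $S/J^nS$ is the kernel of $M_n\to G_n$, so that
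$$
\pi^NS\subseteq J^{N+1}S\subseteq J\pi^NS.
$$
Nakayama's lemma gives $\pi^NS=0$. Thus $S=M_{\tors}$ and $G=M^{\pur}$, which proves $(ii)$.

\section{The flattening property at a boundary point}\label{secloc}

\subsection{}\label{gabber} We fix a boundary point $x$ and write $O,V,\Omega$ for $O_x,V_x,\Omega_x$. Let $(A_i)$ be the system of charts at $x$ which map to a given chart $A_0$, and let $B_i=A_i\T$, so that $B_x=\colim B_i$.

We use the following finiteness theorem, cf. (\cite{Bosch}, 7.3, Theorem 4) or \cite{FGK}: if $V$ is a $\pi$-adically complete valuation ring, of any rank, then a finitely generated $V\T$-module which is flat over $V$ is finitely presented.

\begin{prop}\label{bounded}
Let $\varphi:B_x^p\to B_x^q$ be a matrix such that $\Rel_{\Omega\T}(\varphi)$ is generated by the image of $\Rel_{B_x}(\varphi)$. Then the cokernel of $\varphi$ has bounded torsion.
\end{prop}

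As $\Omega\T$ is noetherian, there is a matrix $\psi$ over $B_x$ such that $\varphi\psi=0$, whose columns generate $\Rel_{\Omega\T}(\varphi)$. Linear maps between finite $\Omega\T$-modules are strict (\cite{BGR}, 3.7.3). So there is an integer $c$ with the following property, for $u=\varphi$ and for $u=\psi$: if a vector $v$ over $V\T$ lies in the image of $u$ over $\Omega\T$, then $\pi^cv$ lies in the image of $u$ over $V\T$.

Let $v\in B_x^q$ represent a torsion element, say $\pi^nv=\varphi z$ with $z\in B_x^p$. Over $V\T$ we can write $\pi^cv=\varphi z'$. Then $\varphi$ kills $\pi^cz-\pi^nz'$, so that
$$
\pi^{2c}z-\pi^{n+c}z'=\psi w
$$
for some vector $w$ over $V\T$. Since $B_x$ and $V\T$ agree modulo $\pi^n$, there are vectors $w'$ and $z''$ over $B_x$ such that $\pi^{2c}z=\psi w'+\pi^nz''$. Applying $\varphi$ and dividing by $\pi^n$, we obtain $\pi^{2c}v=\varphi z''$. Thus $\pi^{2c}$ kills the torsion.

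\begin{prop}\label{limit}
Let $M$ be a $B_x$-module such that $M/\pi M$ is finitely generated. Then $M^{\pur}/\pi M^{\pur}$ is flat over $O/\pi$. If $M$ has bounded torsion, then $M_{\tors}$ is finitely generated.
\end{prop}

Let $G=M^{\pur}$. Its $\pi$-adic completion $\widehat G$ is a finitely generated $V\T$-module with no $\pi$-torsion. By \ref{stalk}$(ii)$ it is torsion-free over $V$, hence flat, and by \ref{gabber} it is finitely presented. So $G/\pi G=\widehat G/\pi\widehat G$ is flat over $O/\pi$ and finitely presented over $B_x/\pi$. Since $G[\pi]=0$, the sequence
$$
0\to M_{\tors}/\pi M_{\tors}\to M/\pi M\to G/\pi G\to0
$$
is exact, and its first term is therefore finitely generated. If $\pi$ is nilpotent on $M_{\tors}$, lifts of generators of that term generate $M_{\tors}$.

\begin{teo}\label{local}
Let $M$ be a $B_0$-module which is finitely presented along $\pi$, and let $M_i=M\otimes_{B_0}B_i$. Assume that $M_x=M\otimes_{B_0}B_x$ has bounded torsion. Then for large $i$, the module $(M_i)_{\tors}$ is finitely generated and $M_i^{\pur}/\pi M_i^{\pur}$ is flat over $A_i/\pi$.
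\end{teo}

By \ref{limit}, the torsion of $M_x$ is generated by finitely many elements. They come from torsion elements of some $M_{i_0}$. For $i\geq i_0$, let $G_i$ be the quotient of $M_i$ by the submodule which these elements generate. The modules $G_i$ are base changes of one another, they are finitely presented along $\pi$ by \ref{sorites}, and their colimit is $M_x^{\pur}$.

By \ref{limit} and \ref{poly}$(i)$, there is an index $j$ such that $G_j/\pi G_j$ is flat over $A_j/\pi$. By \ref{nonew}, the module $G_j[\pi]$ is finitely generated and its image generates $G_i[\pi]$ for all $i\geq j$. Its image in $M_x^{\pur}$ is zero, hence so is its image in $G_i$ for large $i$. For such $i$ we have $G_i[\pi]=0$. So $G_i=M_i^{\pur}$, and both assertions follow.

\section{Proof of the flattening theorems}\label{secproof}

\subsection{} We begin with Theorem \ref{main}. The implication $(b)\Rightarrow(c)$ is Proposition \ref{bounded}.

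Assume $(c)$. Consider quotients of the pullback of $\F$ to open subsets of the $Y\times_XX_\I$. Call such a quotient \textbf{good} if it is flat and finitely presented over $X_\I$, and if a single power of $\K$ kills its kernels. Good quotients pull back to good quotients. By \ref{strict}$(i)$, two good quotients agree wherever both are defined. Above $U$, the module $\F$ is a good quotient of itself.

Let $(A,W,\varphi,M)$ be one of the presentations, and let $x$ be a boundary point above $\Spf A$. By \ref{sorites} and \ref{local}, there is a chart $\Spf A'$ at $x$, above $\Spf A$, with the following properties: the torsion of $M'=M\otimes_{A\T}A'\T$ is finitely generated, and $G=M'^{\pur}$ is flat modulo $\pi$. In particular $G$ is the cokernel of a matrix $\chi$ over $A'\T$.

We claim that $G/J^nG$ is flat over $A'/J^nA'$ for all $n$. A prime of $A'/J^nA'$ which does not contain $\pi$ lies over $U$, and there $G/J^nG$ agrees with the flat module $M'/J^nM'$. Above a prime containing $\pi$, flatness follows from \ref{poly}$(iii)$, applied to the reductions modulo $J^n$ of $\chi$ and of the matrix $\psi$ of \ref{liftrel}. Thus $G$ defines a good quotient on $W\times_X\Spf A'$.

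We now apply \ref{compact} to each of the finitely many presentations. For a suitable $\I$, we obtain good quotients on the members of a finite open cover of $Y\times_XX_\I$. They glue to a good quotient. Hence the blow-up of $\I\K$ flattens $\F$, which proves $(a)$.

\subsection{} Assume $(a)$, with center defined by $\I$. The pullback of $\F'$ to $X_\I$ is a good quotient. Let $(A,W,\varphi,M)$ be a presentation, let $x$ be a boundary point above $\Spf A$, and let $\Spf A'\subseteq X_\I$ be a chart at $x$ above $\Spf A$. Relative finite presentation on schemes does not depend on the chosen embedding (\cite{Stacks}, 05GZ), so \ref{strict}$(ii)$ applies to $M'=M\otimes_{A\T}A'\T$. Hence $G=M'^{\pur}$ is the cokernel of a matrix $\chi$, and $G/\pi G$ is flat over $A'/\pi$. Let $\psi$ be as in \ref{liftrel}.

Any $z\in\Rel_{V_x\T}(\chi)$ can be written as $\psi w+\pi z_1$. Then $\chi z_1=0$, because $V_x\T$ has no $\pi$-torsion. Iterating and passing to the limit, we find that $z$ lies in the image of $\psi$. By \eqref{reltor} we obtain
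$$
\Tor_1^{B_x}(G\otimes_{A'\T}B_x,\Omega_x\T)=0.
$$
Since $G[1/\pi]=M'[1/\pi]$, the same holds with $M'$ in place of $G$. By \eqref{reltor} again, this is $(b)$. Theorem \ref{main} is proved.

\subsection{}\label{alongZ} We turn to Theorem \ref{mainsch}. We take $\J=0$, and we take for $\K$ the ideal of $Z$. The module $\F$ is \textbf{finitely presented along $Z$} if $Y\times_XZ$ is covered by finitely many affine open subsets $\Spec C$ of $Y$ of the following kind: $\Spec C$ lies above an affine open subset $\Spec A$ of $X$, and for some $A$-algebra homomorphism $A[T]\to C$, the $A[T]$-module $M=\Gamma(\Spec C,\F)$ is finitely presented along $KA[T]$.

By \ref{sorites}, this holds if $Y\to X$ and $\F$ are finitely presented. It also holds if $X$ and $Y$ are noetherian, $\F$ is coherent and $Y\times_XZ\to Z$ is of finite type. Indeed, choose $A[T]\to C$ surjective modulo $K$. The modules $\Tor_k^A(M,A/K)$ are then finite over $C/KC$, hence over the noetherian ring $(A/K)[T]$.

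\subsection{} Assume \ref{mainsch}$(a)$. The kernel of $f^*\F\to\F'$ is of finite type and is supported on the quasi-compact inverse image of $Z$, so a power of $\K$ kills it. A morphism $\Spec V\to X$ as in $(b)$ lifts to $X'$. Then $\F'_V$ is a torsion-free quotient of $\F_V$, whose kernel is killed by a nonzero element of $V$. This proves $(b)$.

Assume $(b)$. Let $A,C,M$ be as in \ref{alongZ}, let $x$ be a boundary point above $\Spec A$, and let $M_x=M\otimes_AO_x$. The module $M_x[1/\pi]$ is flat, since $\Spec O_x[1/\pi]$ maps to $U$. So $M_x^{\pur}$ is flat over $O_x$, by \ref{limit} and \ref{glueflat}. It follows that
$$
(M_x)_{\tors}=(M_x)_{\tors}\otimes_{O_x}V_x
$$
injects into $M\otimes_AV_x$. As $\pi\Omega_x^\circ\subseteq V_x$, the kernel of $M\otimes_AV_x\to M\otimes_A\Omega_x^\circ$ is killed by $\pi$. The last module has bounded torsion by $(b)$. Hence $M_x$ has bounded torsion.

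By \ref{sorites} and \ref{local}, there is a chart $\Spec A'$ at $x$ such that the torsion of $M\otimes_AA'$ is finitely generated and $(M\otimes_AA')^{\pur}$ is flat modulo $\pi$. By \ref{glueflat}, the latter module is flat over $A'$. Its pullback to any finer chart is flat, hence has no $\pi$-torsion. So this pullback is again the strict transform, and it is again the quotient by a finitely generated submodule. By \ref{compact}, the conclusion of $(a)$ holds on some $X_\I$ above all the subsets $\Spec C$. The remaining points of $Y$ lie over $U$, where there is nothing to prove. Theorem \ref{mainsch} follows.

\section{Lifting relations from the analytic fibers}\label{seccases}

We prove Corollary \ref{cases}. Throughout, $(A,W,\varphi,M)$ is a presentation, $B=A\T$, and $x$ is a boundary point above $\Spf A$.

\subsection{} In case $(iii)$, we take for $\varphi$ the row of equations $(f_1,\dots,f_c)$. The local rings of $\Omega_x\T$ at maximal ideals are regular of dimension $d$, so the $f_k$ form a regular sequence at each maximal ideal containing them. Hence $\Rel_{\Omega_x\T}(\varphi)$ is generated by the Koszul relations. These are defined over $B$, so \ref{main}$(b)$ holds.

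\subsection{} In case $(iv)$ we take $\K=\J$. Let $\J^N$ be the given power, let $\Spf A'$ be a chart above $\Spf A$, and let $M'=M\otimes_BA'\T$. The hypothesis is stable under base change, since $\Tor_1^{\Lambda'}(G\otimes_\Lambda\Lambda',Q)$ is always a quotient of $\Tor_1^\Lambda(G,Q)$. For $k\geq1$ and $n=k+N+1$, it follows that $\pi^N$ kills
$$
\Tor_1^{A'/\pi^n}(M'/\pi^nM',A'/\pi^k)=(M'/\pi^nM')[\pi^k]\,/\,\pi^{N+1}(M'/\pi^nM').
$$
Hence $\pi^NM'_{\tors}\subseteq\pi^{N+1}M'_{\tors}$. Let $v_0\in A'\T^q$ represent a torsion element. We find successively vectors $v_e$ representing torsion elements, and vectors $z_e$, such that $\pi^Nv_e=\pi^{N+1}v_{e+1}+\varphi z_e$. Then $\pi^Nv_0=\varphi(\sum_e\pi^ez_e)$. So $\pi^N$ kills the torsion on every chart, and \ref{main}$(c)$ holds.

\begin{lem}\label{nonanalytic}
Let $Q\subseteq B^q$ be the image of $\varphi$. Assume that $J\Omega_x=0$, and that $Q\cap J^nB^q\subseteq JQ$ for some $n\geq1$. Then $\Rel_{\Omega_x\T}(\varphi)$ is generated by the image of $\Rel_B(\varphi)$.
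\end{lem}

Consider the exact sequence
$$
0\to Q/(Q\cap J^nB^q)\to(B/J^nB)^q\to M/J^nM\to0.
$$
The morphism $\Spec\Omega_x\to\Spec A/J^n$ has its image in $U$, over which $M/J^nM$ is flat. So the sequence remains exact after tensoring with $\Omega_x$ over $A/J^n$, and then after the flat extension $\Omega_x[T]\to\Omega_x\T$. By the hypothesis on $Q$, its first term becomes $Q\otimes_B\Omega_x\T$. Thus $\Tor_1^B(M,\Omega_x\T)=0$, and we conclude by \eqref{reltor}.

\subsection{}\label{proofi} For $J=0$ the assumptions of \ref{nonanalytic} are trivially satisfied, which proves case $(i)$. To deduce Theorem \ref{RG}, one writes $\F$ as a quotient of a finitely presented module which agrees with it above $U$ (\cite{Stacks}, 080V). The two modules have the same strict transform on each $X_\I$.

\subsection{}\label{rignoeth} The formal scheme $X$ is \textbf{universally rigid-noetherian} \cite{FK} if $\Spec A\T\setminus V(J)$ is noetherian for all affine open subsets $\Spf A$ and all $T$. Its generic fiber is then an adic space, locally given by strongly noetherian Tate rings. We use two facts about such rings: submodules of finite Banach modules are closed (\cite{Hu94}, 2.4), and rational localizations are flat (\cite{Hu96}, 1.7.6).

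We say that $\F$ has \textbf{flat generic fiber} if $M\otimes_BR\T$ is flat over $R$, for each presentation and each Tate affinoid open subset $\Spa(R,R^+)$ of the generic fiber of $\Spf A$. This follows from flatness on the stalks of the adic spaces, because each maximal ideal of $R\T$ is the support of a point, whose stalk is faithfully flat over the localization at that ideal.

Let $\xi$ be a second set of variables, in bijection with $T$. For any $R\T$-algebra $\Lambda$, Taylor expansion $h(T)\mapsto h(T+\xi)$ defines a homomorphism
$$
\tau:R\T\to\Lambda[[\xi]].
$$
Its use below is a form of Kiehl's method for the openness of flatness \cite{Kiehl}.

\begin{lem}\label{taylor}
Let $R$ be a strongly noetherian complete Tate ring. Let $\n$ be a maximal ideal of $R\T$ whose residue field $L$ is finite over $R$, let $\m=\n\cap R$, and let $D=(R\T/\m R\T)_\n$. Then $\tau:D\to L[[\xi]]$ is faithfully flat.
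\end{lem}

The ring $k=R/\m$ is a field. Each $R\T/\n^e$ is a finite Banach $R$-module, so the dense image of $R[T]$ in it is everything. Let $D_0$ be the localization of $k[T]$ at the inverse image of $\n$. Then the map of completed local rings $\widehat D_0\to\widehat D$ is surjective. Its composition with $\widehat D\to L[[\xi]]$ is faithfully flat, since it is induced by the flat maps $k[T]\to L[T]\to L[[\xi]]$. Hence $\widehat D_0\to\widehat D$ is also injective, and the lemma follows.

\begin{lem}\label{finite}
Let $\Spf A'$ be a chart whose topology is $\pi$-adic, such that $R=A'[1/\pi]$ is strongly noetherian. For any maximal ideal $\n$ of $R\T$, there is a rational localization $R\to R'$ such that $R'\T/\n R'\T$ is nonzero and finite over $R'$.
\end{lem}

The Banach ring $L=R\T/\n$ has a bounded homomorphism to a complete nonarchimedean field $\Omega$ (\cite{Berk}, 1.2.1). Every admissible ideal generates a nonzero principal ideal of $\Omega^\circ$, so $\Spf\Omega^\circ\to X$ lifts uniquely to all the $X_\I$. This defines a boundary point $z$, at which $A'$ is a chart, and a local homomorphism $V_z\to\Omega^\circ$. The latter is injective by \ref{stalk}$(ii)$, so $V_z=\Omega_z\cap\Omega^\circ=\Omega_z^\circ$.

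The affinoid algebra $E=\Omega_z\T/\n\Omega_z\T$ maps to $\Omega$, hence is nonzero. By \ref{field}, it contains $L$ as a dense subfield. We claim that $E$ is finite over $\Omega_z$. Otherwise Noether normalization gives a finite injection $\Omega_z\langle S_1,\dots,S_e\rangle\to E$ with $e\geq1$. Let us replace the image of $S_1$ by an element $s\in L$ at spectral distance less than $1$. The new homomorphism has the same reduction, so it is still finite (\cite{BGR}, 6.3.5/1), and it is injective since $\dim E=e$. Then $s$ is neither zero nor a unit in $E$, which is absurd.

The power-bounded elements $T_k$ of $E$ are therefore roots of monic polynomials over $V_z$. Choose generators of $\n$ in $A'\T$, and let $\n_0$ be the ideal which they generate there. We obtain monic polynomials $g_k$ over $V_z$ and an integer $m$ with $\pi^mg_k(T_k)\in\n_0V_z\T$. Modulo $\pi^{m+1}$, these relations descend to a chart $A''$ at $z$. So there are monic polynomials $g'_k$ over $A''$ and elements $u_k\in A''\T$ such that
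$$
\pi^m\bigl(g'_k(T_k)+\pi u_k\bigr)\in\n_0A''\T.
$$
After shrinking, $\Spf A''$ is a principal open subset of a standard affine piece of a blow-up of $\Spf A'$, so that $R'=A''[1/\pi]$ is a rational localization of $R$. By division modulo $\pi$ and successive approximation, the quotient of $A''\T$ by the elements $g'_k(T_k)+\pi u_k$ is finite over $A''$. Thus $R'\T/\n R'\T$ is finite over $R'$. It is nonzero since it maps to $E$.

\subsection{} We can now treat case $(ii)$, by checking \ref{main}$(b)$ at $x$.

Suppose first that $J\Omega_x=0$. The ring $B$ is $J$-adically complete and noetherian outside $V(J)$. By a theorem of Gabber, the $J$-adic topology of a finite module over such a ring induces the $J$-adic topology on its submodules, cf. (\cite{FGK}, 5.1.2) or (\cite{FK}, 0.8.2.19). So Lemma \ref{nonanalytic} applies.

Suppose now that $J\Omega_x\neq0$. By \ref{stalk}$(ii)$, there is a chart $A'$ at $x$ in which $JA'$ contains a power of $\pi$. Then $R=A'[1/\pi]$ is the strongly noetherian Tate ring of an affinoid open subset of the generic fiber. Let $C=R\T$, and choose an exact sequence
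$$
P:\quad C^r\xrightarrow{\ \psi\ }C^p\xrightarrow{\ \varphi\ }C^q.
$$
It suffices to show that $P\otimes_C\Omega_x\T$ is exact. For a $C$-algebra $\Lambda$, set $P(\Lambda)=P\otimes_{C,\tau}\Lambda[[\xi]]$. When $\Lambda$ is a field, the exactness of $P(\Lambda)$ depends only on the kernel of $C\to\Lambda$, by faithful flatness.

We first show that $P(\kappa(\n))$ is exact for a maximal ideal $\n$ of $C$. Take $R'$ as in \ref{finite}, a maximal ideal $\n'$ of $C'=R'\T$ above $\n$, and $\m'=\n'\cap R'$. Since $C\to C'$ is flat, $P\otimes_CC'$ is exact. The cokernel of $\varphi$ over $C'$ is flat over $R'$, so $P\otimes_CC'/\m'C'$ is exact. By \ref{taylor}, the complex $P(\kappa(\n'))$ is exact, and hence so is $P(\kappa(\n))$.

Next, let $\q$ be any prime of $C$, let $\n\supseteq\q$ be maximal, and let $\Lambda=C_\n$. The complex $P(\Lambda)$ is exact modulo $\n$. By the local criterion for flatness, the cokernel of $\varphi$ over $\Lambda[[\xi]]$ is flat over $\Lambda$. The kernel of $\varphi$ then commutes with base change on $\Lambda$, and by Nakayama's lemma it is generated by the columns of $\psi$. Thus $P(\Lambda/\q\Lambda)$ is exact. The map $(\Lambda/\q\Lambda)[[\xi]]\to\kappa(\q)[[\xi]]$ is flat, being a localization followed by a completion of noetherian rings. So $P(\kappa(\q))$ is exact.

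It follows that $P(\kappa(y))$ is exact for every maximal ideal $y$ of $\Omega_x\T$. By \ref{taylor}, applied to the field $\Omega_x$, the complex $P\otimes_C\Omega_x\T$ is exact at each such $y$. This completes the proof of Corollary \ref{cases}.

\begin{exemple}\label{exdisc}
Over a general base, flatness of the generic fiber in the sense of \ref{rignoeth} is not necessary for flattening. Let $E$ be an infinite-dimensional Banach space over a nonarchimedean field $k$, and let $R=k\oplus E$ with $E^2=0$. The annihilator of a nonzero $e\in E$ is $E$ in $R$, and it is $E\T$ in $R\T$. The latter is larger than $E\cdot R\T$, each element of which has its coefficients in a finite-dimensional subspace. So $R\T$ is not flat over $R$, although the unit disc has an obvious flat model. We do not know whether this algebraic flatness is sufficient for flattening beyond case \ref{cases}$(ii)$.
\end{exemple}

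In the last two examples, $k$ is a field and $h\in tk[[t]]$ is transcendental over $k(t)$.

\begin{exemple}\label{excurve}
Condition \ref{mainsch}$(b)$ is not automatic. Let $X=\Spec k[a,b]$ and $Z=V(a)$, and map $Y=\Spec k[[t]]$ to $X$ by $a=t$, $b=h(t)$. Then $Y\times_XZ=\Spec k$. The module $\Ow_Y$ is flat over $U$, because the generic point of $Y$ maps to that of $X$. The strict transform of $Y$ along any blow-up $X'$ centered in $Z$ is $Y$ itself. Its closed point maps to a closed point of the surface $X'$, so it is not flat over $X'$ for reasons of dimension.
\end{exemple}

\begin{exemple}\label{exboundary}
Theorem \ref{mainsch} does not extend to all coherent modules on morphisms of noetherian schemes. Let
$$
X=\Spec k[\pi,a,b],\qquad Z=V(\pi),\qquad Y=X\times_k\Spec k[[t]],
$$
and let $\F$ be the ideal $(\pi,t-a,b-h(t))$. It is the unit ideal above $U$, hence is flat over $U$. For $V$ as in \ref{mainsch}$(b)$, the torsion of $\F_V$ is $\Tor_1^{\Ow_X}(\Ow_Y/\F,V)$, which is killed by $\pi$. So $(b)$ holds.

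Suppose that the strict transform $\F'$ along a blow-up $X'$ centered in $Z$ is flat. It has no $\pi$-torsion, so it is the ideal generated by $\F$ on $Y\times_XX'$. Let $\widehat X=\Spec k[[\pi,a,b]]$, and let $\Gamma\subseteq\widehat X$ be the curve defined by $\mathfrak c=(\pi,b-h(a))$. The generic point of $\Gamma$ lies over the generic point of $Z$, where $X'\to X$ is an isomorphism. Thus $\Gamma$ lifts to $X'\times_X\widehat X$, and $\mathfrak c$ is not principal at the generic point of this lift. Let $x'\in X'$ be the image of its closed point, and let $\Lambda=\widehat{\Ow}_{X',x'}$. This is also the completed local ring of $X'\times_X\widehat X$ at that closed point, so $\mathfrak c\Lambda$ is not principal.

On the other hand, the completion of $\F'$ at the point $(x',t=0)$ is flat over $\Lambda$. It is the ideal
$$
(\pi,t-a,b-h(t))\Lambda[[t]]=(t-a)\Lambda[[t]]\oplus\mathfrak c\Lambda,
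$$
where the sum is direct as a sum of $\Lambda$-modules. So $\mathfrak c\Lambda$ is a flat ideal of a noetherian local ring, hence is principal. This is a contradiction.
\end{exemple}

\end{document}
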